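\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\newcommand{\THH}{\mathrm{THH}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\TR}{\mathrm{TR}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Rig}{\mathrm{Rig}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\en}{\mathrm{end}}
\newcommand{\dlog}{\mathrm{dlog}}
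\newcommand{\gp}{\mathrm{gp}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Bcyc}{B^{\mathrm{cyc}}}
\newcommand{\Brep}{B^{\mathrm{rep}}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\title{Rigid categories of logarithmic modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
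To every pre-log ring $(A,M)$ we functorially attach a small rigid symmetric monoidal stable $\infty$-category. Its $\THH$ is Rognes' logarithmic $\THH$, as an $\bE_\infty$-algebra in cyclotomic spectra, and its $K$-theory carries a multiplicative lift of $\dlog$. This proves a conjecture of Lundemo, with no hypothesis on the monoid. The categories fit in residue sequences for all finitary localizing invariants. We also show that the constructions of Rognes and Hesselholt--Madsen agree as $\bE_\infty$-algebras in cyclotomic spectra. The main tool is a way to realize simplicial colimits of motives of rigid categories by rigid categories.
\end{abstract}

\maketitle

\section{Introduction}

The topological Hochschild homology of a ring depends only on its category of perfect modules, and this is what connects it to algebraic $K$-theory. Rognes' logarithmic variant \cite{Rog09} is instead given by a formula. For a pre-log ring $(A,M)$, it is the $\bE_\infty$-algebra in cyclotomic spectra
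\begin{equation}\label{eq:logthh}
\THH(A,M):=\THH(A)\otimes_{\bS[\Bcyc(M)]}\bS[\Brep(M)],
\end{equation}
where $\Brep(M)$ is the replete bar construction. In this paper we construct a rigid symmetric monoidal category whose $\THH$ is \eqref{eq:logthh}, for every $(A,M)$. We first recall what is known and state our results.

\subsection{Logarithmic modules}
Let $x\in A$ be a non-zero divisor. Lundemo \cite[Theorem A]{Lun26} identifies $\THH(A,\langle x\rangle)$ with the cofiber $\THH(A|x)$ of the transfer $\THH(A/x)\to\THH(A)$, as a $\THH(A)$-module in cyclotomic spectra. Using \cite{RSW25}, he deduces that it is the $\THH$ of some stable $\infty$-category \cite[Theorem B]{Lun26}. These results are additive, and they concern monoids with one generator.

Lundemo conjectures that much more holds \cite[Conjecture 1.6]{Lun26}. For every log ring $(A,M)$ there should be a symmetric monoidal dualizable category $\mathrm{Mod}(A,M)$ such that
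\begin{enumerate}
\item[(i)] $\THH^{\rm cont}(\mathrm{Mod}(A,M))\simeq\THH(A,M)$ as $\bE_\infty$-algebras in cyclotomic spectra;
\item[(ii)] a map $\bS[BM]\to K^{\rm cont}(\mathrm{Mod}(A,M))$ induces, through the trace, a log differential graded ring structure on $\pi_*\THH^{\rm cont}(\mathrm{Mod}(A,M))$; and
\item[(iii)] the equivalence in (i) respects the log differential graded ring structures.
\end{enumerate}
He reports that Scholze has constructed a rigid category with a residue sequence of motives, and expects it to settle the case of fine and saturated $M$. Van der Horst--Lundemo \cite[Section 1]{vdHL26} describe this and related work as the current approaches to the problem. They rest on dualizable categories and almost mathematics, following ideas of Vaintrob \cite{Vai17}. We know these constructions only from the two accounts just cited, and we neither use them nor compare with them.

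We prove the conjecture in full, and in a stronger form. By a \emph{pre-log ring} we shall mean an $\bE_\infty$-ring $A$, a discrete commutative monoid $M$, and an $\bE_\infty$-map $\bS[M]\to A$. For discrete $A$ this is the usual notion.

\begin{thmalpha}\label{thm:A}
There is a functor $(A,M)\mapsto\Perf(A,M)$ from pre-log rings to small rigid symmetric monoidal stable $\infty$-categories with the following properties.
\begin{enumerate}
\item[(a)] There is a natural fully faithful symmetric monoidal functor $\Perf(A)\to\Perf(A,M)$, and $\Perf(A')\otimes_A\Perf(A,M)\simeq\Perf(A',M)$ for every $A\to A'$.
\item[(b)] There is a natural equivalence
\[\THH(\Perf(A,M))\simeq\THH(A,M)\]
of $\bE_\infty$-$\THH(A)$-algebras in cyclotomic spectra.
\item[(c)] There is a natural $\bE_\infty$-map $\dlog_K\colon\bS[BM^{\gp}]\to K(\Perf(A,M))$ whose composite with the trace is the $\bE_\infty$-map $\dlog\colon\bS[BM^{\gp}]\to\THH(A,M)$.
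\end{enumerate}
In particular, Lundemo's conjecture holds for all log rings, with the compactly generated rigid category $\mathrm{Mod}(A,M):=\Ind(\Perf(A,M))$.
\end{thmalpha}

\subsection{Residue sequences}
Theorem \ref{thm:A} extends every localizing invariant to pre-log rings. Write $\cU$ for the universal finitary localizing invariant, and put $\cU(A,M):=\cU(\Perf(A,M))$ and $K(A,M):=K(\Perf(A,M))$. The cyclotomic trace is then a natural $\bE_\infty$-map $K(A,M)\to\TC(A,M)$. Below, $A/x$ always denotes the derived quotient $A\otimes_{\bS[t]}\bS$.

\begin{thmalpha}\label{thm:B}
Let $(A,M)$ be a pre-log ring.
\begin{enumerate}
\item[(a)] For every $\bE_\infty$-map $x\colon\bS[t]\to A$, there is a cofiber sequence
\[\cU(A/x,M)\to\cU(A,M)\to\cU(A,M\times\langle x\rangle)\]
of $\cU(A)$-modules. For trivial $M$, the first map is the transfer.
\item[(b)] If $A$ is discrete and $M$ is integral, then logification induces an equivalence $\cU(A,M)\to\cU(A,M^a)$.
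\item[(c)] Suppose that $A$ and its derived quotients by all subsets of $x_1,\dots,x_r\in A$ are discrete, regular and Noetherian. Then
\[K(A,\langle x_1,\dots,x_r\rangle)\simeq K(A[(x_1\cdots x_r)^{-1}])\]
as $\bE_\infty$-rings.
\end{enumerate}
\end{thmalpha}

For trivial $M$, part (a) and Theorem \ref{thm:A} give an equivalence $\THH(A,\langle x\rangle)\simeq\THH(A|x)$ as in \cite[Theorem A]{Lun26}. We do not revisit Lundemo's identification of the boundary map. In the situation of (c), a multiplicative trace from the $K$-theory of the localization was first obtained by Park \cite{Par25}, by other means.

\subsection{Compatibility with the Hesselholt--Madsen construction}
Let $\cO_K$ be a complete discrete valuation ring of mixed characteristic $(0,p)$, with uniformizer $\pi$ and perfect residue field $k$. Lundemo compares $\THH(\cO_K,\langle\pi\rangle)$ with the spectrum $\THH(\cO_K|K)$ of \cite{HM03}. His comparison is multiplicative on homotopy groups, and he leaves the $\bE_\infty$-statement open \cite[Theorem C, Remark 4.15]{Lun26}.

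\begin{thmalpha}\label{thm:C}
There is an equivalence $\THH(\cO_K,\langle\pi\rangle)\simeq\THH(\cO_K|K)$ of $\bE_\infty$-$\THH(\cO_K)$-algebras in cyclotomic spectra.
\end{thmalpha}

\subsection{The case of log ring spectra}
The construction also applies to periodicity classes in positive degree.

\begin{thmalpha}\label{thm:D}
Let $E$ be an $\bE_\infty$-ring with a unit $x\in\pi_d(E)$, $d>0$, and let $e=\tau_{\ge0}E$. There is a rigid $e$-algebra $\Perf(e,\langle x\rangle)$ and a cofiber sequence
\[\cU(\tau_{<d}e)\to\cU(e)\to\cU(\Perf(e,\langle x\rangle))\]
of $\cU(e)$-modules whose first map is the transfer. If $e$ is even, the $\THH$ of this category is equivalent to $\THH(e,\langle x\rangle)$ of \cite{RSS26} as a $\THH(e)$-module in cyclotomic spectra. Moreover, $K(\Perf(\mathrm{ku},\langle\beta\rangle))\simeq K(\mathrm{KU})$ as $\bE_\infty$-rings.
\end{thmalpha}

The comparison with \cite{RSS26} here is deduced from \cite[Theorem D]{Lun26}, and we do not claim that it is multiplicative.

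\subsection{The method}
We first write $\THH(A,M)$ as the realization of the $\THH$ of a simplicial rigid category, built from tuples of fractional ideals. This is modelled on the categories of chains of weak equivalences in \cite{HM03}. One cannot simply take the colimit of these categories, since $\THH$ does not preserve it. Theorem \ref{thm:real} replaces the simplicial category, without changing the motives of its terms, by one whose colimit is preserved by $\cU$.

Its proof combines the factorization of Ramzi--Sosnilo--Winges \cite{RSW25} with cell attachments along free rigid categories. The formula for mapping objects in the latter is due to Barkan--Steinebrunner. See Ramzi \cite{Ram26a} for a general treatment, and \cite{Ram26b} for an earlier use of it in $K$-theory. We include a proof of the case we need.

\subsection{Outline}
Section \ref{sec:model} sets up the simplicial model, and Section \ref{sec:real} proves the realization theorem. Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:D} are proved in Section \ref{sec:logmod}, and Theorem \ref{thm:C} in Section \ref{sec:hm}.

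\section{A simplicial model for logarithmic $\THH$}\label{sec:model}

\subsection{Conventions}\label{ss:conv}
For an $\bE_\infty$-ring $R$, let $\Cat_R$ be the category of $\Perf(R)$-modules in small idempotent complete stable $\infty$-categories. A \emph{rigid $R$-algebra} is a commutative algebra in $\Cat_R$ in which every object is dualizable. It is \emph{connected} if $R\to\en(\one)$ is an equivalence, that is, if the unit functor from $\Perf(R)$ is fully faithful.

If $\cK$ is rigid, a $\cK$-linear functor has a $\cK$-linear colimit-preserving right adjoint after Ind-completion, and this adjunction survives base change. Hence $\cE\otimes_{\cK}-$ preserves fully faithful functors, Karoubi sequences and semiorthogonal decompositions. We use this freely.

The functor $\cU$ is symmetric monoidal. Nonconnective $K$-theory and $\THH$ factor through colimit-preserving functors on motives, the latter being symmetric monoidal with values in cyclotomic spectra, and the trace is lax symmetric monoidal \cite{BGT13,BGT14,NS18}.

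For a small category $J$, let $\cP(J)$ denote the compact objects in spectral presheaves on $J$. This is symmetric monoidal in $J$. We have $\THH(\cP(J))\simeq\bS[\Bcyc(J)]$, where $\Bcyc(J)$ is the cyclic nerve and the Frobenius maps come from the diagonals into its edgewise subdivisions (cf.\ \cite[Lemma IV.3.1]{NS18}). If $\cE\in\Cat_R$ and $R\to A$ is an $\bE_\infty$-map, then
\begin{equation}\label{eq:bc}
\THH(A)\otimes_{\THH(R)}\THH(\cE)\xrightarrow{\ \simeq\ }\THH(\Perf(A)\otimes_R\cE).
\end{equation}
Indeed, both sides can be computed by cyclic bar constructions on the objects of $\cE$, and these agree levelwise.

\subsection{The replete bar construction}
We write monoids additively. Recall that $\Brep(M)=M\times_{M^{\gp}}\Bcyc(M^{\gp})$, and that it is naturally isomorphic to $M\times BM^{\gp}$ as a simplicial monoid \cite[Lemma 3.17]{Rog09}. The inclusion of the second factor defines $\dlog$. Its composite to $\Bcyc(M^{\gp})$ is the inclusion of the constant loops.

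The cyclotomic structure on $\bS[\Brep(M)]$ is natural in $M$ \cite[Construction 3.9]{BLPO23}. If $M$ is integral with group completion $G$, then
\[\Brep_q(M)=\{(g_0,\dots,g_q)\in G^{q+1}\mid g_0+\dots+g_q\in M\}\]
defines a union of components of $\Bcyc(G)$, and the structure is restricted from there.

\subsection{Tuples of fractional ideals}
Let $M\subset G$ be integral. Define a category $J_n(M)$ with set of objects $G^{n+1}$ and morphisms
\[J_n(M)(a,b)=\{g\in G\mid a_i+g-b_i\in M\text{ for }0\le i\le n\},\]
composed by addition. One should think of $a$ as the tuple of fractional ideals $a_i+M$. Addition makes $J_n(M)$ strictly symmetric monoidal, with all objects invertible and $J_n(M)(0,0)=M$. Deleting and repeating coordinates makes $J_\bullet(M)$ a simplicial object. There are simplicial symmetric monoidal functors
\[BM\to J_\bullet(M)\to BG,\]
with the outer terms constant. The first is an equivalence in degree zero.

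\begin{proposition}\label{prop:cech}
The functor $J_\bullet(M)\to BG$ induces a natural equivalence
\[|\THH(\cP(J_\bullet(M)))|\simeq\bS[\Brep(M)]\]
of $\bE_\infty$-$\bS[\Bcyc(M)]$-algebras in cyclotomic spectra.
\end{proposition}

\begin{proof}
For $g=(g_0,\dots,g_q)\in\Bcyc_q(G)$, put
\begin{equation}\label{eq:Sg}
S(g)=\{(c_j)\in G^{\Z/(q+1)}\mid c_j+g_j-c_{j+1}\in M\text{ for all }j\}.
\end{equation}
The fiber of $\Bcyc_q(J_n(M))\to\Bcyc_q(G)$ over $g$ is $S(g)^{n+1}$. Summing the conditions shows that $S(g)$ is empty unless $\sum g_j\in M$. If $\sum g_j\in M$, it contains the element $c_j=g_0+\dots+g_{j-1}$, $0\le j\le q$.

Thus the map lands in $\Brep_q(M)$, and each of its fibers there is, as $n$ varies, the \v{C}ech nerve of a non-empty set. These are contractible. The map $\Bcyc(J_\bullet(M))\to\Brep(M)$ therefore becomes an equivalence after realization. It strictly respects the cyclic operators, the diagonals, addition, and the maps from $\Bcyc(M)$.
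\end{proof}

\subsection{General monoids}\label{ss:general}
For an arbitrary commutative monoid $M$, let $F_\bullet\to M$ be the cotriple resolution by free commutative monoids. For a pre-log ring $(A,M)$, set
\[\cC_n(A,M):=\Perf(A)\otimes_{\bS[F_n]}\cP(J_n(F_n)).\]
This is a simplicial rigid $A$-algebra, functorial in $(A,M)$. Its terms are connected because $J_n(F_n)(0,0)=F_n$. The functors to $BF_n^{\gp}$ give an augmentation $\cC_\bullet(A,M)\to\Perf(A[M^{-1}])$.

For every commutative monoid, $BM\to BM^{\gp}$ is an equivalence of spaces. This follows from Quillen's Theorem A, as the translation category of $M$ acting on $M^{\gp}$ is filtered. Since $|BF_\bullet|\simeq BM$, we obtain
\begin{equation}\label{eq:gp}
|BF_\bullet^{\gp}|\simeq BM^{\gp}.
\end{equation}

\begin{corollary}\label{cor:model}
There is a natural equivalence $|\THH(\cC_\bullet(A,M))|\simeq\THH(A,M)$ of $\bE_\infty$-$\THH(A)$-algebras in cyclotomic spectra.
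\end{corollary}

\begin{proof}
By \eqref{eq:bc}, Proposition \ref{prop:cech} and siftedness of $\Delta^{\op}$, the left-hand side is $|\THH(A,F_\bullet)|$. The map $|\Bcyc(F_\bullet)|\to\Bcyc(M)$ is an equivalence since realization preserves finite products. So is $|\Brep(F_\bullet)|\to\Brep(M)$, by \eqref{eq:gp}. Hence the natural map $|\THH(A,F_\bullet)|\to\THH(A,M)$ is an equivalence.
\end{proof}

\section{Rigid realizations of simplicial motives}\label{sec:real}

In this section $R$ is an $\bE_\infty$-ring, and unadorned tensor products are over $R$.

\begin{theorem}\label{thm:real}
Let $\cC_\bullet$ be a simplicial object in connected rigid $R$-algebras. There is a map $\cX_\bullet\to\cC_\bullet$ of simplicial rigid $R$-algebras, functorial in the pair $(R,\cC_\bullet)$, such that $|\cX_\bullet|$ is connected and rigid, and both maps
\[|\cU(\cE\otimes\cC_\bullet)|\longleftarrow|\cU(\cE\otimes\cX_\bullet)|\longrightarrow\cU(\cE\otimes|\cX_\bullet|)\]
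are equivalences for every $\cE\in\Cat_R$.
\end{theorem}

We write $\|\cC_\bullet\|:=|\cX_\bullet|$. If $\cE$ is a commutative algebra, both maps are $\bE_\infty$-$\cU(\cE)$-algebra maps, as they come from symmetric monoidal functors.

\subsection{Outline of proof of Theorem \ref{thm:real}}
We proceed in three steps.
\begin{enumerate}
\item[(a)] We compute mapping spectra in the free rigid algebra $\Rig(\cB)$ on a category $\cB$ (Proposition \ref{prop:free}).
\item[(b)] We deduce that attaching a rigid cell along a fully faithful functor $\cA\to\cB$ gives a filtration whose quotients depend only on the original algebra and on $\cB/\cA$ (Proposition \ref{prop:filt} and Corollary \ref{cor:cell}).
\item[(c)] We build $\cX_\bullet$ from $\Perf(R)$ by attaching simplicially contractible cells. By (b), the right-hand map remains an equivalence at each stage. The cells are chosen to make the left-hand map an equivalence in the limit.
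\end{enumerate}

\subsection{Free rigid algebras}
By the cobordism hypothesis in dimension one \cite{Lur09,Har12}, the oriented bordism category $\mathrm{Bord}_1$ is the free symmetric monoidal $\infty$-category on a dualizable object $V$. So $\cD:=\Perf(R)\otimes_{\bS}\cP(\mathrm{Bord}_1)$ is the free rigid $R$-algebra on one object. Put $Z_0=\en_{\cD}(\one)$. A bordism between sets of positive points consists of a bijection and a closed manifold, so that
\begin{equation}\label{eq:bord}
\map_{\cD}(V^{\otimes a},V^{\otimes a'})\simeq
\begin{cases}Z_0[\Sigma_a]&a=a',\\0&a\ne a',\end{cases}
\end{equation}
compatibly with composition and tensor products.

The rigid $R$-algebras are the commutative algebras in $\Cat_R$ that are local with respect to $\Sym(\Perf(R))\to\cD$. Hence the forgetful functor from rigid $R$-algebras to $\Cat_R$ has a left adjoint $\Rig$. Dualizable objects form a thick subcategory closed under tensor products. It follows that rigid algebras are closed under colimits of commutative algebras. Similarly, the universal property shows that $\Rig(\cB)$ is thickly generated by tensor products of objects of $\cB$ and their duals. Put $Z(\cB):=\en_{\Rig(\cB)}(\one)$.

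\begin{proposition}\label{prop:free}
For $c_1,\dots,c_a,b_1,\dots,b_{a'}\in\cB$, the canonical map
\[Z(\cB)\otimes\bigoplus_{\sigma}\bigotimes_{i}\map_{\cB}(c_i,b_{\sigma(i)})\longrightarrow\map_{\Rig(\cB)}\Big(\bigotimes_ic_i,\bigotimes_jb_j\Big)\]
is an equivalence, where $\sigma$ runs over the bijections $\{1,\dots,a\}\to\{1,\dots,a'\}$.
\end{proposition}

The argument is a derived form of Procesi's description of matrix invariants \cite{Pro76}.

\begin{proof}
Both sides preserve filtered colimits in $\cB$ and are exact in each object. We may thus assume that $\cB=\Perf(\Lambda)$ for an $\bE_1$-$R$-algebra $\Lambda$, and that all the objects are $\Lambda$.

The functor $\mathrm{CAlg}(\Ind(\cD))\to\mathrm{Alg}_R$ sending $O$ to the endomorphism algebra $\map(V,V\otimes O)$ of the $O$-module $V\otimes O$ preserves limits and filtered colimits. Let $\Lambda\mapsto O_\Lambda$ be its left adjoint. A map from $\Rig(\Perf(\Lambda))$ to a rigid algebra $\cC$ consists of a map $f\colon\cD\to\cC$ and an algebra map $\Lambda\to\en(fV)$. If $f_*$ is the right adjoint of $\Ind(f)$, the projection formula gives $\en(fV)\simeq\map(V,V\otimes f_*\one)$. So the second datum is a map $O_\Lambda\to f_*\one$. Hence $\Rig(\Perf(\Lambda))$ is the category of compact $O_\Lambda$-modules in $\Ind(\cD)$.

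For $a=a'$, we must therefore show that
\begin{equation}\label{eq:procesi}
\map(\one,O_\Lambda)\otimes R[\Sigma_a]\otimes\Lambda^{\otimes a}\longrightarrow\map(V^{\otimes a},V^{\otimes a'}\otimes O_\Lambda)
\end{equation}
is an equivalence. For $a\ne a'$, we must show that the target vanishes. Both sides preserve sifted colimits in $\Lambda$. So we may assume that $\Lambda=\bigoplus_nW^{\otimes n}$ is free on an $R$-module $W$, and then $O_\Lambda=\Sym(W\otimes V\otimes V^\vee)$. By \eqref{eq:bord}, the target vanishes for $a\ne a'$. For $a=a'$ it is
\[Z_0\otimes\bigoplus_{r\ge0}\big(W^{\otimes r}\otimes R[\Sigma_{a+r}]\big)_{h\Sigma_r}\simeq Z_0\otimes\operatorname*{colim}_{(I,\tau)\in\Gamma_a}W^{\otimes I}.\]
Here $\Sigma_r$ acts on $\Sigma_{a+r}$ by conjugation, and $\Gamma_a$ is the groupoid of finite sets $I$ with a permutation $\tau$ of $\{1,\dots,a\}\sqcup I$.

Such a permutation is uniquely determined by three pieces of data: its cycles contained in $I$; its first-return permutation $\sigma$ of $\{1,\dots,a\}$; and, for each $i\le a$, the ordered string of elements of $I$ visited between $i$ and $\sigma(i)$. Hence $\Gamma_a\simeq\Gamma_0\times\Sigma_a\times\N^a$, compatibly with the action of $\Gamma_0$ by disjoint union. The target is therefore the $\map(\one,O_\Lambda)$-module induced from
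\[\bigoplus_{\sigma,n_1,\dots,n_a}W^{\otimes n_1}\otimes\dots\otimes W^{\otimes n_a}=R[\Sigma_a]\otimes\Lambda^{\otimes a}.\]
The structure map $W\to\map(V,V\otimes O_\Lambda)$ is the summand given by a string of length one, and composition concatenates strings. So this identification is the map \eqref{eq:procesi}.
\end{proof}

\subsection{The filtration by new letters}
For a rigid algebra $\cC$, let $\cC^\flat\simeq\Perf(\en(\one))$ be the thick subcategory generated by the unit. Given a fully faithful functor $\cA\to\cB$ in $\Cat_R$, with Karoubi quotient $\cQ$, put
\[\cS_0(\cA,\cB):=\Rig(\cA)\otimes_{\Rig(\cA)^\flat}\Rig(\cB)^\flat,\qquad
\Phi_r(\cQ):=\big((\cQ\oplus\cQ^{\op})^{\otimes r}\big)_{h\Sigma_r}.\]
Mapping spectra between pure tensors in $\Phi_r(\cQ)$ are given by
\begin{equation}\label{eq:sym}
\map(u_1\cdots u_r,v_1\cdots v_r)\simeq\bigoplus_{\sigma\in\Sigma_r}\bigotimes_i\map(u_i,v_{\sigma(i)}).
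\end{equation}
The next result is a spectral, relative version of the standard filtration of the walled Brauer category (cf.\ \cite{SS22}).

\begin{proposition}\label{prop:filt}
The functor $\cS_0:=\cS_0(\cA,\cB)\to\cS:=\Rig(\cB)$ is fully faithful. There is an exhaustive filtration $\cS_0\subset\cS_1\subset\cdots$ of $\cS$ by thick $\cS_0$-submodules, together with $\cS_0$-linear equivalences
\[\cS_0\otimes\Phi_r(\cQ)\xrightarrow{\ \simeq\ }\cS_r/\cS_{r-1}.\]
All of this is natural in $\cA\to\cB$.
\end{proposition}

\begin{proof}
A \emph{letter} is a symbol $b$ (\emph{plain}) or $b^\vee$ (\emph{dual}) with $b\in\cB$, labelled \emph{old} or \emph{new}. The label old is only allowed if $b\in\cA$. A \emph{word} is a finite list of letters, and it determines an object of $\cS$ by tensor product. Its \emph{degree} is the number of new letters. Let $\cS_r$ be thickly generated by the words of degree at most $r$, and put $\cS_{-1}=0$.

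Moving duals across in Proposition \ref{prop:free} gives
\begin{equation}\label{eq:pairings}
\map(w',w)\simeq Z(\cB)\otimes\bigoplus_{\text{pairings}}\ \bigotimes_{\text{pairs }(c,b)}\map_{\cB}(c,b).
\end{equation}
A pairing matches the plain letters of $w'$ and the dual letters of $w$ bijectively with the dual letters of $w'$ and the plain letters of $w$. Comparing with the same formula for $\cA$ shows that $\cS_0(\cA,\cB)\to\cS$ is fully faithful, with image the subcategory $\cS_0$ just defined.

The tensor product defines a functor $T\colon\cS_0\otimes\Phi_r(\cB)\to\cS_r$. It sends a pure tensor with a factor in $\cA\oplus\cA^{\op}$ into $\cS_{r-1}$. So it descends to a natural $\cS_0$-linear functor
\[m_r\colon\cS_0\otimes\Phi_r(\cQ)\to\cS_r/\cS_{r-1},\]
whose image generates. It remains to prove that $m_r$ is fully faithful.

\emph{Step 1: localizing letters.} For a word $w$ of degree $r$, define $\hat w\in\Ind(\cS_r)$ as follows. Replace each new plain letter by its localization in $\Ind(\cB)$ away from $\Ind(\cA)$. Replace each new dual letter by its localization in $\Ind(\cB^{\op})$ away from $\Ind(\cA^{\op})$. The fiber of $w\to\hat w$ lies in $\Ind(\cS_{r-1})$.

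Formula \eqref{eq:pairings} extends to $\map(w',\hat w)$ by filtered colimits, with $\map_{\cB}$ replaced by its colimit-preserving extension $h$ to $\Ind(\cB^{\op})\times\Ind(\cB)$. A summand vanishes if it pairs a new letter of $w$ with an old letter of either word. Let $\Delta(w',w)$ be the sum of the summands in which every new letter of $w$ is paired with a new letter of $w'$. Then
\begin{equation}\label{eq:vanish}
\Delta(w',w)=0\quad\text{if }\deg w'<\deg w.
\end{equation}

Let $\mu$ be a set of disjoint pairs, each consisting of a new dual and a new plain letter of $w$. Let $w_\mu$ be the word obtained by deleting these letters, and let $H_\mu$ be the tensor product of the values of $h$ on the localized pairs. The maps $\map(c,b)\otimes\one\to c^\vee\otimes b$ induce a map $u_\mu\colon H_\mu\otimes\hat w_\mu\to\hat w$. Sorting pairings by the pairs they form among the new letters of $w$, we see that the $u_\mu$ induce an equivalence
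\begin{equation}\label{eq:sort}
\bigoplus_\mu H_\mu\otimes\Delta(w',w_\mu)\xrightarrow{\ \simeq\ }\map(w',\hat w).
\end{equation}

\emph{Step 2: localizing words.} Let $L_m$ be the localization of $\Ind(\cS)$ away from $\Ind(\cS_{m-1})$. It is $R$-linear and preserves colimits. We claim that, for all words $w$ and $w'$, the composite
\begin{equation}\label{eq:claim}
\bigoplus_{\deg w_\mu\ge m}H_\mu\otimes\Delta(w',w_\mu)\to\map(w',\hat w)\to\map(w',L_m\hat w)
\end{equation}
is an equivalence. For $m=0$ this is \eqref{eq:sort}. Assume it for $m$, and let $Y$ be the cofiber of the map
\[N:=\bigoplus_{\deg w_\mu=m}H_\mu\otimes L_m\hat w_\mu\longrightarrow L_m\hat w\]
induced by the $u_\mu$. For $\deg w_\mu=m$, the inductive hypothesis applied to $w_\mu$ gives $\Delta(w',w_\mu)\simeq\map(w',L_m\hat w_\mu)$. So on $\map(w',-)$, the map $N\to L_m\hat w$ is the inclusion of the summands of \eqref{eq:claim} with $\deg w_\mu=m$. Hence $\map(w',Y)$ is the sum of those with $\deg w_\mu>m$. By \eqref{eq:vanish}, $Y$ is right orthogonal to $\cS_m$. Since $N\in\Ind(\cS_m)$, we conclude that $Y\simeq L_{m+1}\hat w$. This proves the claim for $m+1$.

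\emph{Step 3: conclusion.} Let $w$ and $w'$ have degree $r$. We have $L_rw\simeq L_r\hat w$, so Step 2 gives
\[\Delta(w',w)\xrightarrow{\ \simeq\ }\map(w',L_r\hat w)\simeq\map_{\cS_r/\cS_{r-1}}(w',w).\]
Regard the two words as objects of $\cS_0\otimes\Phi_r(\cB)$. Localizing the new letters of $w$ there gives an Ind-object $\tilde w$ with $T\tilde w=\hat w$. By \eqref{eq:sym}, $\map(w',\tilde w)$ is the mapping spectrum from $w'$ to $w$ in $\cS_0\otimes\Phi_r(\cQ)$.

A pairing contributing to $\Delta(w',w)$ matches the new letters of the two words bijectively, and pairs the old letters among themselves. So \eqref{eq:sym} and \eqref{eq:pairings} show that $T$ maps $\map(w',\tilde w)$ by an equivalence onto $\Delta(w',w)$. The composite of these two equivalences is the map induced by $m_r$.
\end{proof}

Base change along a map out of the rigid algebra $\cS_0$ now gives:

\begin{corollary}\label{cor:cell}
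Let $\cS_0(\cA,\cB)\to\cX$ be a map of rigid $R$-algebras. Then
\[\cX':=\cX\otimes_{\cS_0(\cA,\cB)}\Rig(\cB)\]
has a natural exhaustive filtration by thick subcategories, with initial term $\cX$ and successive quotients $\cX\otimes\Phi_r(\cB/\cA)$ for $r\ge1$. In particular, $\cX'$ is connected if $\cX$ is. \qed
\end{corollary}

\subsection{Factorizations}\label{ss:fact}
We use the following linear form of \cite[Proposition 2.8]{RSW25}. For $f\colon\cX\to\cC$ in $\Cat_R$, let $\cY(f)$ be the category of triples $(c,u,c\to fu)$ with $c\in\cC$ and $u\in\Ind(\cX)^{\aleph_1}$. Then $f$ factors functorially as
\[\cX\to\cY(f)\to\cC,\]
where the first functor $u\mapsto(fu,u,\mathrm{id})$ is fully faithful. The category $\cY(f)$ has an $R$-linear semiorthogonal decomposition into $\cC$ and $\Ind(\cX)^{\aleph_1}$, and the second piece has an $R$-linear Eilenberg swindle. So $\cU(\cE\otimes\cY(f))\to\cU(\cE\otimes\cC)$ is an equivalence for every $\cE\in\Cat_R$.

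\begin{proof}[Proof of Theorem \ref{thm:real}]
Call a simplicial rigid algebra $\cX_\bullet$ over $\cC_\bullet$ \emph{admissible} if all $\cX_n$ and $|\cX_\bullet|$ are connected, and
\begin{equation}\label{eq:assembly}
|\cU(\cE\otimes\cX_\bullet)|\to\cU(\cE\otimes|\cX_\bullet|)
\end{equation}
is an equivalence for all $\cE$. The constant object $\Perf(R)$ is admissible.

\emph{Step 1: attaching cells.} Let $\cX_\bullet$ be admissible. Factor each $\cX_n\to\cC_n$ as $\cX_n\to\cY_n\to\cC_n$ by Section \ref{ss:fact}. Define simplicial objects of $\Cat_R$ by
\[\cA_m=\bigoplus_{n\ge0}\ \bigoplus_{[m]\to[n]}\cX_n,\qquad\cB_m=\bigoplus_{n\ge0}\ \bigoplus_{[m]\to[n]}\cY_n.\]
The map $\cA_\bullet\to\cB_\bullet$ is levelwise fully faithful. By adjunction, we obtain a map of arrows
\[\big(\Rig(\cA_\bullet)\to\Rig(\cB_\bullet)\big)\longrightarrow\big(\cX_\bullet\to\cC_\bullet\big).\]
Apply the functor $(\cK\to\cK')\mapsto(\cK\otimes_{\cK^\flat}\cK'^\flat\to\cK')$. It leaves the target unchanged, since $\cX_n$ and $\cC_n$ are both connected. We obtain a map
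\[\big(\cS_0(\cA_\bullet,\cB_\bullet)\to\Rig(\cB_\bullet)\big)\longrightarrow\big(\cX_\bullet\to\cC_\bullet\big).\]
Let $\cX'_\bullet:=\cX_\bullet\otimes_{\cS_0(\cA_\bullet,\cB_\bullet)}\Rig(\cB_\bullet)$, with its induced map to $\cC_\bullet$. The summand indexed by $\mathrm{id}_{[n]}$ gives a factorization
\begin{equation}\label{eq:interleave}
\cX_n\to\cY_n\to\cX'_n
\end{equation}
of $\cX_n\to\cX'_n$ over $\cC_n$.

\emph{Step 2: $\cX'_\bullet$ is admissible.} Each augmented simplicial set $\Delta^n\to *$ is split. So $\cA_\bullet\to\cB_\bullet$ is a split simplicial object in the category of fully faithful functors, augmented over
\[\bar\cA:=\bigoplus_n\cX_n\longrightarrow\bar\cB:=\bigoplus_n\cY_n.\]
The colimit of a split simplicial object is preserved by every functor. Hence
\[|\cX'_\bullet|\simeq|\cX_\bullet|\otimes_{\cS_0(\bar\cA,\bar\cB)}\Rig(\bar\cB).\]
By Corollary \ref{cor:cell}, all $\cX'_n$ and $|\cX'_\bullet|$ are connected, and they carry filtrations which are preserved by the maps between them. As $\cU$ is localizing and finitary, it suffices to check \eqref{eq:assembly} on the successive quotients. Put $\cQ_\bullet=\cB_\bullet/\cA_\bullet$ and $\bar\cQ=\bar\cB/\bar\cA$. On the $r$-th quotient, the map factors as
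\[|\cU(\cE\otimes\cX_\bullet\otimes\Phi_r(\cQ_\bullet))|\to|\cU(\cE\otimes\cX_\bullet\otimes\Phi_r(\bar\cQ))|\to\cU(\cE\otimes|\cX_\bullet|\otimes\Phi_r(\bar\cQ)).\]
By siftedness, we may compute the source by realizing in the variable $\cQ_\bullet$ first. The first map is then an equivalence because $\cQ_\bullet$ is split. The second is an equivalence by admissibility of $\cX_\bullet$, applied to $\cE\otimes\Phi_r(\bar\cQ)$.

\emph{Step 3: iteration.} Start with $\cX^0_\bullet=\Perf(R)$, put $\cX^{j+1}_\bullet=(\cX^j_\bullet)'$, and let $\cX_\bullet=\operatorname{colim}_j\cX^j_\bullet$. Admissibility passes to filtered colimits, so $\cX_\bullet$ is admissible. By \eqref{eq:interleave}, we have $\cX_n\simeq\operatorname{colim}_j\cY_n^j$ over $\cC_n$. Each map $\cU(\cE\otimes\cY^j_n)\to\cU(\cE\otimes\cC_n)$ is an equivalence, and hence so is $\cU(\cE\otimes\cX_n)\to\cU(\cE\otimes\cC_n)$.

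No choices were made. The construction uses only colimits, the left adjoint $\Rig$, and the functors $(-)^\flat$ and $\cY(-)$, all of which are functorial in the base ring as well. It is therefore functorial in $(R,\cC_\bullet)$.
\end{proof}

\section{Logarithmic modules and residue sequences}\label{sec:logmod}

\begin{definition}
For a pre-log ring $(A,M)$, we apply Theorem \ref{thm:real} over $R=\bS[M]$ and set
\[\Perf(A,M):=\Perf(A)\otimes_{\bS[M]}\|\cC_\bullet(\bS[M],M)\|.\]
\end{definition}

Taking $\cE=\Perf(A)$ in that theorem gives a natural equivalence
\begin{equation}\label{eq:motive}
\cU(A,M)\simeq|\cU(\cC_\bullet(A,M))|
\end{equation}
of $\bE_\infty$-$\cU(A)$-algebras.

\begin{proof}[Proof of Theorem \ref{thm:A}]
Part (a) follows from the definition, since connectedness is preserved by base change. Part (b) follows from \eqref{eq:motive} and Corollary \ref{cor:model}.

For (c), let $F$ be free with group completion $G$. Let $\Pi_n(F)\subset J_n(F)$ be the subgroupoid with the same objects, whose morphisms $g\colon a\to b$ are those with $a_i+g=b_i$ for all $i$. The groupoid $\Pi_0(F)$ is the universal cover of $BG$, and $\Pi_\bullet(F)$ is its \v{C}ech nerve. So $|\Pi_\bullet(F)|\simeq BG$ as $\bE_\infty$-monoids. By \eqref{eq:gp}, the realization of $[n]\mapsto\Pi_n(F_n)$ is $BM^{\gp}$. We define $\dlog_K$ as the realization of the $\bE_\infty$-maps
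\[\bS[\Pi_n(F_n)]\to K(\cP(\Pi_n(F_n)))\to K(\cC_n(A,M)),\]
using \eqref{eq:motive} to identify the target.

For a space $X$, the composite $\bS[X]\to K(\cP(X))\to\THH(\cP(X))\simeq\bS[\Bcyc(X)]$ is the inclusion of the constant loops. This holds as lax symmetric monoidal transformations, because $\bS[-]$ is the initial lax symmetric monoidal functor from spaces to spectra. By naturality of constant loops for $\Pi_\bullet(F)\to BG$, the composite
\[\Pi_\bullet(F)\to\Bcyc(\Pi_\bullet(F))\to\Bcyc(J_\bullet(F))\to\Brep(F)\subset\Bcyc(G)\]
agrees with $\Pi_\bullet(F)\to BG\xrightarrow{\dlog}\Brep(F)$, naturally in $F$. Realizing over $F_\bullet$ proves (c).

Finally, suppose that $A$ is discrete. The continuous invariants of $\Ind(\Perf(A,M))$ are the ordinary invariants of $\Perf(A,M)$ \cite{Efi24}, and $BM\simeq BM^{\gp}$. The log differential graded ring structure on $\pi_*\THH(A,M)$ is given by the product, the circle action, the map from $A$, and $\dlog$ \cite[Proposition 4.8]{Lun26}. Parts (b) and (c) match all four, which proves the conjecture.
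\end{proof}

\subsection{Filtered spectra}
We prove the residue sequence in a universal setting. Regard $\Z$ as a symmetric monoidal poset with an arrow $a\to b$ when $a\ge b$. Put $\cF_n=\cP(\Z^{n+1})$, with representable objects $y(a)$. The diagonals make $\cF_\bullet$ a simplicial rigid algebra over $\cF:=\cF_0$, the category of finite filtered spectra.

Write $t\colon y(1)\to y(0)$ for the canonical map. Let $\cG$ be the category of compact modules over the algebra $y(0)/y(1)$. This is the category of finite graded spectra, and we let $p_*\colon\cG\to\cF$ denote restriction of scalars. The functors $\Z^{n+1}\to *$ give an augmentation $\cF_\bullet\to\Perf(\bS)$. For an $\cF$-module $\cE$, put
\[\cE/t=\cE\otimes_{\cF}\cG,\qquad\cE_n=\cE\otimes_{\cF}\cF_n,\qquad\cE[t^{-1}]=\cE\otimes_{\cF}\Perf(\bS).\]
The functor $\Z^{n+1}\to J_n(\N)$ which is the identity on objects and sends all arrows to $0$ is symmetric monoidal. For $n=0$, it makes $\Perf(\bS[t])\simeq\cP(J_0(\N))$ an $\cF$-algebra, with $\Perf(\bS[t])/t\simeq\Perf(\bS)$.

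\begin{lemma}\label{lem:filJ}
For every $\cF$-module $\cE$, the functor $\cE\to\cE_n$ is fully faithful. For $\cE=\Perf(\bS[t])$, the induced functor $\cE_\bullet\to\cP(J_\bullet(\N))$ is an equivalence.
\end{lemma}

\begin{proof}
The diagonal $\Z\to\Z^{n+1}$ is fully faithful, with right adjoint $c\mapsto\max(c)$. The first claim follows by base change. For $\cE=\cP(J_0(\N))$, base change of the right adjoint shows that the mapping spectrum from $y(a)$ to $y(b)$ in $\cE_n$ is $\bS[J_0(\N)(0,\max(b-a))]$. This maps by an equivalence to $\bS[J_n(\N)(a,b)]$, since both sets are $\{g\ge\max(b-a)\}$. The objects $y(a)$ generate both categories.
\end{proof}

\begin{proposition}\label{prop:residue}
For every $\cF$-module $\cE$, there is a natural cofiber sequence
\[\cU(\cE/t)\xrightarrow{\ p_*\ }\cU(\cE)\longrightarrow|\cU(\cE_\bullet)|.\]
If $\cE$ is a module over an $\cF$-algebra $\cK$, it is a sequence of $\cU(\cK)$-modules. The augmentation $|\cU(\cE_\bullet)|\to\cU(\cE[t^{-1}])$ is the canonical map out of the cofiber.
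\end{proposition}

\begin{proof}
All functors below are $\cF$-linear, so that the naturality and linearity statements will be automatic. Call $\max(a)-\min(a)$ the \emph{spread} of $a\in\Z^{n+1}$. Let $\cF^r_n\subset\cF_n$ be generated by the tuples of spread at most $r$. These form an exhaustive filtration by simplicial $\cF$-submodules, and $\cF^0_\bullet$ is constant with value $\cF$. Put $\cE^r_n=\cE\otimes_{\cF}\cF^r_n$.

\emph{Step 1: the quotients.} Let $b$ have spread $r\ge1$, and define $b^+_i=\max(b_i,\min(b)+1)$. This tuple has spread $r-1$. If $c\ge b$ has spread less than $r$, then $\max(c)\ge\min(b)+r$, so $\min(c)\ge\min(b)+1$ and $c\ge b^+$. Thus $y(b)/y(b^+)$ is the localization of $y(b)$ away from $\cF_n^{r-1}$. For $a$ and $b$ of spread $r$, we obtain
\begin{equation}\label{eq:quot}
\map_{\cF^r_n/\cF^{r-1}_n}(y(a),y(b))\simeq
\begin{cases}\bS&\text{if }a\ge b\text{ and }\min(a)=\min(b),\\0&\text{otherwise.}\end{cases}
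\end{equation}

We now use categories enriched in pointed sets, to which $\cP$ extends by taking reduced suspension spectra of morphism sets. Let $Q^r_n$ be obtained from the poset of tuples of spread at most $r$ by adding zero morphisms and collapsing all arrows that factor through a tuple of smaller spread than $r$. Formula \eqref{eq:quot} says that $\cF^r_\bullet/\cF^{r-1}_\bullet\to\cP(Q^r_\bullet)$ is an equivalence of simplicial $\cF$-modules.

For a set $S$, let $ES$ be the simplicial set $[n]\mapsto S^{n+1}$. Consider the pointed simplicial set
\[X^r=E\{0,\dots,r\}\big/\big(E\{0,\dots,r-1\}\cup E\{1,\dots,r\}\big).\]
Its non-base simplices are the tuples with minimum $0$ and maximum $r$. In $Q^r_n$, the arrows $a+c+1\to a+c$ are zero. So the rule $(c,a)\mapsto a+c$, for $c\in\Z$, defines a simplicial functor of pointed categories which is strictly equivariant for the poset $\Z$. It induces a map of simplicial $\cF$-modules
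\begin{equation}\label{eq:discrete}
\bigoplus_{a\in X^r_\bullet\setminus *}\cG\longrightarrow\cP(Q^r_\bullet).
\end{equation}
By \eqref{eq:quot}, in each degree the summands are the pieces of a finite $\cF$-linear semiorthogonal decomposition of the target. Therefore
\begin{equation}\label{eq:graded}
|\cU(\cE^r_\bullet/\cE^{r-1}_\bullet)|\simeq\cU(\cE/t)\otimes\Sigma^\infty|X^r|.
\end{equation}

The simplicial set $ES$ is contractible for non-empty $S$. For $r\ge2$, the two subobjects collapsed in $X^r$ intersect in $E\{1,\dots,r-1\}$, so $X^r$ is contractible. For $r=1$ they are two points, so the edge $(0,1)$ gives an equivalence $S^1\to|X^1|$. In particular, $|\cU(\cE^1_\bullet)|\to|\cU(\cE_\bullet)|$ is an equivalence.

\emph{Step 2: the transfer.} The object $y(0,1)/y(1,1)$ of $\cF^1_1$ is the suspension spectrum of a presheaf of pointed sets on which $t$ acts through the base point. It is thus a module over $y(0)/y(1)$, and defines an $\cF$-linear functor $s\colon\cG\to\cF^1_1$. Its image in $\cP(Q^1_1)$ is the summand of \eqref{eq:discrete} indexed by $(0,1)$.

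The face $d_0s$ is zero. The face $d_1s$ is classified by a module with underlying object $y(0)/y(1)$. As a graded spectrum this module is $\bS$ in weight zero, so $d_1s\simeq p_*$. Hence $s$ induces a map from the coequalizer of $p_*$ and $0$, that is, a map
\[\mathrm{cofib}\big(\cU(\cE/t)\xrightarrow{p_*}\cU(\cE)\big)\longrightarrow|\cU(\cE^1_\bullet)|\]
under $\cU(\cE)$. Modulo $\cU(\cE)$, and under \eqref{eq:graded}, it is induced by the edge $(0,1)\colon S^1\to|X^1|$. So it is an equivalence.

The composite of $s$ with the augmentation is the zero functor, and a functor is zero in at most one way. This gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
We first record that any free resolution computes $\cU(A,M)$. For a free monoid $F$ with a map $\bS[F]\to A$, put
\[\cU'(A,F)=|\cU(\Perf(A)\otimes_{\bS[F]}\cP(J_\bullet(F)))|.\]
This commutes with filtered colimits in $F$. By \eqref{eq:motive}, we have $\cU(A,M)\simeq|\cU'(A,F_\bullet)|$. So, on monoids over any fixed pre-log structure on $A$, the functor $\cU(A,-)$ is the extension of $\cU'(A,-)$ by sifted colimits from finitely generated free monoids to animated monoids. In particular, it agrees with $\cU'$ on free monoids, and it sends simplicial resolutions to colimits. Note also that $J_n(F\times F')=J_n(F)\times J_n(F')$.

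(a) Resolve $M\times\N$ by $F_\bullet\times\N$. By Lemma \ref{lem:filJ}, $\cU(A,M\times\langle x\rangle)$ is the realization over $m$ of $|\cU(\cE_\bullet)|$ for $\cE=\cC_m(A,M)$, which is an $\cF$-module through $x$. We have $\cE/t\simeq\cC_m(A/x,M)$. Now apply Proposition \ref{prop:residue} and realize over $m$.

(b) Suppose that a free monoid $F'$ maps to the units of $A$. Every object of $J_n(F')$ admits maps to and from $0$, and both composites are multiplication by an element of $F'$. So all these objects become equivalent to the unit in the connected algebra $\Perf(A)\otimes_{\bS[F']}\cP(J_n(F'))$, which is therefore $\Perf(A)$. Using product resolutions, we find that $\cU(A,M)\to\cU(A,M\times M')$ is an equivalence whenever $M'$ maps to units.

Let $H\subset M$ be the preimage of $A^\times$, so that $M^a=M\oplus_HA^\times$. The bar construction $[q]\mapsto M\times H^q\times A^\times$ computes the homotopy orbits of $H^{\gp}$ acting on $M[H^{-1}]\times A^\times$. This action is free since $M$ is integral. So the bar construction is a resolution of $M^a$. The map from $M$ to each of its terms is a $\cU(A,-)$-equivalence by the previous paragraph, and (b) follows.

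(c) The augmentation of Section \ref{ss:general} gives an $\bE_\infty$-map $K(A,M)\to K(A[M^{-1}])$. We show by induction on $r$ that it is an equivalence. For $r=0$, the simplicial category is constant. For the inductive step, let $M=\langle x_1,\dots,x_{r-1}\rangle$ and $x=x_r$. By Proposition \ref{prop:residue}, the sequence in (a) maps to
\[K((A/x)[M^{-1}])\to K(A[M^{-1}])\to K(A[M^{-1}][x^{-1}]).\]
This is a cofiber sequence by Quillen's localization and d\'evissage theorems \cite[Section 5]{Qui73}. The maps on the first two terms are equivalences by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
The Whitehead tower gives a lax symmetric monoidal functor $a\mapsto\tau_{\ge da}E$ from $\Z$ to $e$-modules. It is symmetric monoidal, since $\tau_{\ge da}E$ is free of rank one on $x^a$. Thus $\cE=\Perf(e)$ is an $\cF$-algebra, with $\cE/t\simeq\Perf(\tau_{<d}e)$ and $\cE[t^{-1}]\simeq\Perf(E)$.

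By Lemma \ref{lem:filJ}, the rigid $e$-algebras $\cE_n$ are connected. Set $\Perf(e,\langle x\rangle):=\|\cE_\bullet\|$. Theorem \ref{thm:real} and Proposition \ref{prop:residue} give the cofiber sequence. For even $e$, \cite[Theorem D]{Lun26} identifies $\THH(e,\langle x\rangle)$ with the cofiber of the transfer, as a $\THH(e)$-module in cyclotomic spectra. Finally, $K(\Z)\to K(\mathrm{ku})\to K(\mathrm{KU})$ is a cofiber sequence by \cite{BM08}. So the augmentation induces the asserted equivalence of $\bE_\infty$-rings.
\end{proof}

\section{Compatibility with the Hesselholt--Madsen construction}\label{sec:hm}

\subsection{Recollections from \cite{HM03}}
Let $\cW$ be the category of bounded complexes of finitely generated projective $\cO_K$-modules, with the rational quasi-isomorphisms as weak equivalences. Let $\mathbf N^w_n\cW\subset\Fun([n],\cW)$ be the full subcategory of chains of weak equivalences. The spectrum $\THH(\cO_K|K)$ is obtained by applying $\THH$ to $\mathbf N^w_\bullet$ of the iterated $S_\bullet$-constructions of $\cW$. As in \cite[Section 4.13]{Lun26}, we give it the $\bE_\infty$-structure induced by the tensor product of complexes. We use three facts.
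\begin{enumerate}
\item Its zeroth space is the cyclic bar construction of $\mathbf N^w_\bullet\cW$ \cite[Section 1.2]{HM03}. The resulting map $|\bS[\Bcyc(\mathbf N^w_\bullet\cW)]|\to\THH(\cO_K|K)$ is, by construction, a map of $\bE_\infty$-algebras in cyclotomic spectra.
\item There is a cofiber sequence $\THH(k)\to\THH(\cO_K)\to\THH(\cO_K|K)$ of $\THH(\cO_K)$-modules in cyclotomic spectra \cite[Section 1.5]{HM03}.
\item The $\cO_K$-module $\pi_1\THH(\cO_K|K)$ is the module of logarithmic differentials. So it is generated by the image of $\pi_1\THH(\cO_K)$ and the class $\dlog\pi$ of the loop given by the weak equivalence $\pi\colon\cO_K\to\cO_K$. See \cite[Section 2]{HM03} for odd $p$, and \cite[Theorem C]{Lun26} in general.
\end{enumerate}

The key observation is that the same recipe, applied to $B\N$, produces the replete bar construction.

\begin{lemma}\label{lem:chains}
There is an equivalence
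\[\big|[n]\mapsto\bS[\Bcyc(\Fun([n],B\N))]\big|\simeq\bS[\Brep(\N)]\]
of $\bE_\infty$-$\bS[\Bcyc(\N)]$-algebras in cyclotomic spectra.
\end{lemma}

\begin{proof}
Let $J'_n\subset J_n(\N)$ be the full subcategory of tuples with $a_0\ge\dots\ge a_n$. Send $a$ to the chain with arrows $a_{i-1}-a_i$, and send $g\colon a\to b$ to the transformation with components $a_i+g-b_i$. This defines a simplicial, strictly symmetric monoidal functor $J'_\bullet\to\Fun([\bullet],B\N)$ under $B\N$, which is an equivalence in each degree.

The fiber of $\Bcyc_q(J'_\bullet)\to\Brep_q(\N)$ over $g$ is the nerve of the set $S(g)$ of \eqref{eq:Sg}, ordered coordinatewise. This poset is non-empty and closed under coordinatewise minima, so its nerve is contractible. We conclude as in Proposition \ref{prop:cech}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Multiplication by $\pi$ on the unit defines a symmetric monoidal functor $B\N\to\cW$ which lands in the weak equivalences. It induces a functor $\Fun([\bullet],B\N)\to\mathbf N^w_\bullet\cW$. By (1) and Lemma \ref{lem:chains}, we obtain a map $\bS[\Brep(\N)]\to\THH(\cO_K|K)$ of $\bE_\infty$-$\bS[\Bcyc(\N)]$-algebras in cyclotomic spectra. Extending scalars gives a map
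\[\theta\colon\THH(\cO_K,\langle\pi\rangle)\to\THH(\cO_K|K)\]
of $\bE_\infty$-$\THH(\cO_K)$-algebras in cyclotomic spectra. We show that it is an equivalence.

The cofibers of the maps from $\THH(\cO_K)$ to its source and target are both $\THH(k)[1]$, by Theorems \ref{thm:A} and \ref{thm:B} and by (2). So $\theta$ induces a cyclotomic endomorphism $\psi$ of $\THH(k)$, and it suffices to prove that $\psi$ is an equivalence.

As $\cO_K$ is torsion free, $\pi_0\THH(k)=k$ is on both sides the cokernel of the map from $\pi_1\THH(\cO_K)$. The loop defining $\dlog\pi$ comes from $\Fun([1],B\N)$, so it lies in the image of $\theta$. By (3), the $\cO_K$-linear map $\pi_0\psi\colon k\to k$ is surjective, and hence bijective.

Since $k$ is perfect, $\TR(k;p)$ is the ring $W(k)$ of Witt vectors, concentrated in degree zero \cite{HM97}. The endomorphism $\TR(\psi)$ of $W(k)$ commutes with the Verschiebung $V$ and reduces to $\pi_0\psi$ modulo $V$. As $V$ is injective and $W(k)$ is $V$-adically complete, $\TR(\psi)$ is bijective. So the cofiber $C$ of $\psi$ is a connective cyclotomic spectrum with $\TR(C;p)=0$.

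Suppose that $C\ne0$, and let $\pi_mC$ be its lowest non-zero homotopy group. The restriction map $\TR^{n+1}(C;p)\to\TR^n(C;p)$ has the $m$-connective fiber $C_{hC_{p^n}}$, so it is surjective on $\pi_m$. Hence $\pi_m\TR(C;p)$ surjects onto $\pi_mC$, a contradiction.
\end{proof}

\end{document}
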